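\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\imp}{\supset}
\newcommand{\sar}{\Rightarrow}
\newcommand{\far}{\rightarrow}
\newcommand{\GI}{\mathsf{G3Int}}
\newcommand{\GQ}{\mathsf{G3IntQ}}
\newcommand{\GC}{\mathsf{G3IntQC}}
\newcommand{\NI}{\mathsf{NInt}}
\newcommand{\NQ}{\mathsf{NIntQ}}
\newcommand{\NC}{\mathsf{NIntQC}}
\newcommand{\oo}{\mathsf{o}}
\newcommand{\LL}{\mathfrak{L}}

\title{On the Range and the Cost of the Correspondence between\\ Nested and Labelled Calculi for Intuitionistic Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lyon related labelled calculi to Fitting-style nested calculi for propositional intuitionistic logic and for first-order intuitionistic logic with constant and with non-constant domains. For non-constant domains, an effective translation from labelled to nested derivations was left open. We give one. It applies whenever no parameter of the end sequent occurs in two comparable components, and hence to all theorems. We show that the correspondence, as originally stated, fails for every other distribution of parameters. The translation takes derivations of length $n$ to derivations of length $2^{O(n)}$, and this is optimal, so the two calculi are not polynomially equivalent. The exponential gap survives the addition of contraction, and it survives every sound change to the side condition on quantifier instantiation. Contraction and one constant together reduce it to $\Theta(n^2)$. We also determine the optimal cost of the other five translations: it is $\Theta(n^2)$, $\Theta(n)$ or $\Theta(n\,\alpha(n))$ for predicates of bounded arity, where $\alpha$ is the inverse Ackermann function.
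\end{abstract}

\section{Introduction}

Labelled and nested calculi both obtain cut-free proofs by letting a sequent describe several worlds of a Kripke model. A labelled sequent~\cite{DycNeg12} names the worlds and records their order and their domains in atoms $w\le v$ and $a\in D_w$. A nested sequent is a tree of ordinary sequents and has no such atoms. In Fitting's nested calculus for first-order intuitionistic logic~\cite{Fit14}, domains are handled by a side condition: a quantifier may be instantiated only with a parameter that is new or \emph{available}, i.e.\ one that occurs at the current node or at an ancestor of it.

Lyon~\cite{Lyo21}, extending~\cite{Lyo20,Pim18}, compared the labelled calculi $\GI$, $\GQ$, $\GC$ with multiset versions $\NI$, $\NQ$, $\NC$ of Fitting's calculi. These treat propositional logic, non-constant domains and constant domains, respectively. Let $\LL(\Sigma)$ be the labelled form of a nested sequent $\Sigma$. The correspondence theorem~\cite[Sect.~8.1]{Lyo21} states for each pair of calculi that (i) if $\LL(\Sigma)$ is derivable, then so is $\Sigma$, and (ii) derivations of $\Sigma$ translate effectively into derivations of $\LL(\Sigma)$. No bounds are given, and the proof of (ii) passes through cut-elimination. For $\NQ$, part (i) is argued from the completeness of $\NQ$, and a proof transformation is left to future work~\cite[Sect.~6]{Lyo21}.

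Later work has followed two routes. One is to design other nested calculi for the same logics, using reachability rules~\cite{LyoThesis} or adding a signature of variables to each node~\cite{Lyo23}. The other is quantitative. Lyon and Ostropolski-Nalewaja~\cite{LyoOst} prove, in an abstract setting, that absorbing Horn structural rules into reachability rules yields polynomially equivalent calculi. They list the first-order calculi of~\cite{Lyo21} and~\cite{Fit14} among their examples. To our knowledge this is the strongest comparison so far, and it suggests that all three pairs above are polynomially equivalent.

In this paper we show that $\GQ$ and $\NQ$ are not, and we determine the range and the cost of the correspondence for all three pairs.
\begin{itemize}
\item[$\blacktriangleright$] Derivations in $\GQ$ translate effectively into $\NQ$ for every \emph{separated} end sequent, meaning one in which no parameter occurs in two comparable components (Thm.~\ref{thm:exp}). Thus $\NQ$ inherits completeness from $\GQ$.
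\item[$\blacktriangleright$] For every other distribution of parameters, part (i) of the correspondence theorem has a counterexample (Thm.~\ref{thm:counter}). With contraction, (i) holds for all end sequents.
\item[$\blacktriangleright$] Any translation of theorems from $\GQ$ to $\NQ$ has exponential cost. This remains so under any sound change of the side condition (Thm.~\ref{thm:lowA}), and it remains so if contraction is added (Thm.~\ref{thm:lowB}). So the polynomial equivalences of~\cite{LyoOst} do not extend to the step that replaces domain atoms by availability.
\item[$\blacktriangleright$] Adding contraction and also a constant that is available everywhere gives a quadratic translation (Thm.~\ref{thm:quad}).
\item[$\blacktriangleright$] The other five translations are polynomial, as~\cite{LyoOst} leads one to expect. We find their exact orders of growth.
\end{itemize}

The proofs use three ideas from elsewhere. The translation into $\NQ$ treats the worlds one after another, as in the sequentialisation of nested proofs by Pimentel, Ramanayake and Lellmann~\cite{PimRamLel19}. The lower bound with contraction is a Prover--Delayer argument in the style of Pudl\'ak and Impagliazzo~\cite{PudImp00}. The inverse Ackermann function enters through a theorem of Bonet and Buss~\cite{BonBus95}, who applied it to Frege systems in~\cite{BonBus93}.

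The paper is organized as follows. Sect.~\ref{sec:prelim} and Sect.~\ref{sec:calculi} fix the logics and the calculi, and Sect.~\ref{sec:fund} collects auxiliary facts. Sect.~\ref{sec:quad} gives the quadratic translations and Sect.~\ref{sec:Q} treats $\NQ$. Sect.~\ref{sec:rev} gives the reverse translations and assembles the main theorem (Thm.~\ref{thm:main}), which is summarized in Fig.~\ref{fig:summary}. Sect.~\ref{sec:concl} concludes.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llccc}
\hline
Labelled & Nested & Range of (i) & Labelled to nested & Nested to labelled\\
\hline
$\GI$ & $\NI$ & all & $\Theta(n^2)$ & $\Theta(n)$\\
$\GC$ & $\NC$ & all & $\Theta(n^2)$ & $\Theta(n)$\\
$\GQ$ & $\NQ$ & separated & $2^{\Theta(n)}$ & $\Theta(n\,\alpha(n))$\\
\hline
$\GQ$ & $\NQ^{\oo}$ & separated & $2^{\Theta(n)}$ & $\Theta(n\,\alpha(n))$\\
$\GQ$ & $\NQ^{ctr}$ & all & $2^{\Theta(n)}$ & $\Theta(n\,\alpha(n))$\\
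$\GQ$ & $\NQ^{ctr,\oo}$ & all & $\Theta(n^2)$ & $\Theta(n\,\alpha(n))$\\
\hline
\end{tabular}
\caption{The optimal cost of translating derivations of sentences of length $n$. The superscript $ctr$ adds contraction and $\oo$ adds a constant. In the last column the arity of predicates is bounded; see Rem.~\ref{rem:arity} for unbounded arity.}
\label{fig:summary}
\end{figure}

\section{Logical Preliminaries}\label{sec:prelim}

Formulae are built from atomic formulae and $\bot$ with $\land,\lor,\imp,\forall,\exists$. There are no function symbols and no equality. We use $x,y$ for bound variables, and \emph{parameters} $a,b$ take the place of free variables. The letter $P$ denotes an atomic formula. A \emph{sentence} is a formula without parameters. A formula is \emph{propositional} if it has no quantifiers and only nullary predicates.

A \emph{model} consists of a preordered set of worlds, a non-empty domain $D_w$ for each world $w$, and an interpretation of the predicates at each world. Domains and interpretations grow along the preorder. Atomic formulae, $\bot$, $\land$, $\lor$ and $\exists$ are evaluated locally. A world $w$ forces $A\imp B$ iff every $v\ge w$ that forces $A$ forces $B$. It forces $\forall xA$ iff every $v\ge w$ forces $A$ of every element of $D_v$. Forcing is monotone, and at a world without proper successors it is classical truth. The logic $\mathsf{IntQ}$ is determined by all models, $\mathsf{IntQC}$ by the models with constant domains, and $\mathsf{Int}$ is their propositional fragment.

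\section{Labelled and Nested Calculi}\label{sec:calculi}

Derivations are finite cut-free trees with the end sequent at the bottom. The \emph{length} of a derivation is its number of inferences, counting initial sequents.

We present rules bottom-up. A premise consists of the conclusion together with some \emph{added} material, except that the \emph{consuming} rules also delete their principal formula. An \emph{eigenvariable} is a parameter or label that must not occur in the conclusion.

\subsection{The Labelled Calculi}

A \emph{labelled sequent} has the form $\mathcal R,\Gamma\sar\Delta$. Here $\mathcal R$ is a multiset of \emph{order atoms} $w\le v$ and \emph{domain atoms} $a\in D_w$, and $\Gamma,\Delta$ are multisets of labelled formulae $w:A$. The rules are in Fig.~\ref{fig:lab}. The calculus $\GC$ has all of them and $\GQ$ lacks $(cd)$. The calculus $\GI$ uses propositional formulae and lacks the quantifier rules, $(nd)$, $(cd)$ and $(ihd)$. The three calculi are sound and complete for their logics~\cite[Sect.~3.1]{Lyo21}, where a derivation of a sentence $A$ is a derivation of $\sar w:A$.

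\begin{figure}[t]
\centering
\begin{tabular}{llll}
\hline
Rule & Conclusion contains & Premise adds & Eigenvariables\\
\hline
$(id)$ & $w\le v,\ \vec a\in D_w,\ w:P\sar v:P$ & no premise\\
$(\bot_l)$ & $w:\bot\sar$ & no premise\\
$(\land_l)^*$ & $w:A\land B\sar$ & $w:A,\ w:B\sar$\\
$(\land_r)^*$ & $\sar w:A\land B$ & $\sar w:A\quad\mid\quad\sar w:B$\\
$(\lor_l)^*$ & $w:A\lor B\sar$ & $w:A\sar\quad\mid\quad w:B\sar$\\
$(\lor_r)^*$ & $\sar w:A\lor B$ & $\sar w:A,\ w:B$\\
$(\imp_l)$ & $w\le v,\ w:A\imp B\sar$ & $\sar v:A\quad\mid\quad v:B\sar$\\
$(\imp_r)^*$ & $\sar w:A\imp B$ & $w\le v,\ v:A\sar v:B$ & $v$\\
$(\forall_l)$ & $w\le v,\ a\in D_v,\ w:\forall xA\sar$ & $v:A(a/x)\sar$\\
$(\forall_r)^*$ & $\sar w:\forall xA$ & $w\le v,\ a\in D_v\sar v:A(a/x)$ & $v,a$\\
$(\exists_l)^*$ & $w:\exists xA\sar$ & $a\in D_w,\ w:A(a/x)\sar$ & $a$\\
$(\exists_r)$ & $a\in D_w\sar w:\exists xA$ & $\sar w:A(a/x)$\\
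$(ref)$ & & $w\le w$\\
$(tra)$ & $w\le v,\ v\le u$ & $w\le u$\\
$(nd)$ & $w\le v,\ a\in D_w$ & $a\in D_v$\\
$(cd)$ & $w\le v,\ a\in D_v$ & $a\in D_w$\\
$(ihd)$ & & $a\in D_w$ & $a$\\
\hline
\end{tabular}
\caption{The labelled rules of~\cite{Lyo21}. Consuming rules are starred, and a bar separates two premises. In $(id)$ there is one domain atom for each parameter of $P$.}
\label{fig:lab}
\end{figure}

\subsection{The Nested Calculi}

A \emph{nested sequent} is a finite rooted tree of \emph{components} $X\far Y$, where $X,Y$ are multisets of formulae. It is written $X\far Y,[\Sigma_1],\dots,[\Sigma_j]$, with the $\Sigma_i$ its immediate subtrees. We name components by labels. The root is $\rho$ and has depth $0$. We write $w\preceq v$ if $w$ is $v$ or an ancestor of $v$, and $w\prec v$ if moreover $w\ne v$.

A parameter is \emph{available} at $w$ if it occurs in some component $z\preceq w$. The rules are in Fig.~\ref{fig:nest}. The calculus $\NI$ has the rules that do not concern quantifiers, and $\NC$ has all rules but $(\forall^n_r)$. The calculus $\NQ$ has all rules but $(\forall^c_r)$, with the following condition on $(\forall_l)$ and $(\exists_r)$ applied at $w$:
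\begin{center}
$(\dagger)$\quad in the conclusion, $a$ is available at $w$ or does not occur at all.
\end{center}

\begin{figure}[t]
\centering
\begin{tabular}{lll@{\qquad}lll}
\hline
Rule & $w$ contains & Premise adds & Rule & $w$ contains & Premise adds\\
\hline
$(id)$ & $P\far P$ & no premise & $(\imp_r)^*$ & $\far A\imp B$ & $[A\far B]$\\
$(\bot_l)$ & $\bot\far$ & no premise & $(\forall_l)$ & $\forall xA\far$ & $A(a/x)\far$\\
$(\land_l)^*$ & $A\land B\far$ & $A,B\far$ & $(\exists_r)$ & $\far\exists xA$ & $\far A(a/x)$\\
$(\land_r)^*$ & $\far A\land B$ & $\far A\ \mid\ \far B$ & $(\exists_l)^*$ & $\exists xA\far$ & $A(a/x)\far$\\
$(\lor_l)^*$ & $A\lor B\far$ & $A\far\ \mid\ B\far$ & $(\forall^n_r)^*$ & $\far\forall xA$ & $[\,\far A(a/x)]$\\
$(\lor_r)^*$ & $\far A\lor B$ & $\far A,B$ & $(\forall^c_r)^*$ & $\far\forall xA$ & $\far A(a/x)$\\
$(\imp_l)$ & $A\imp B\far$ & $\far A\ \mid\ B\far$ & $(lift)$ & $A\far$ & $A\far$ to a child\\
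\hline
\end{tabular}
\caption{The nested rules, applied at a component $w$. Brackets create a new child of $w$. In $(\exists_l)$, $(\forall_r^n)$ and $(\forall_r^c)$ the parameter $a$ is an eigenvariable.}
\label{fig:nest}
\end{figure}

In~\cite{Lyo21} the nested calculi take $\neg$ as primitive and define $\bot$, while the labelled calculi do the reverse. We take $\bot$ as primitive in both. The rules for either connective simulate those for the other with constant overhead. All our counterexamples and lower bounds avoid both connectives, so they apply literally to the calculi of~\cite{Lyo21}.

We consider two extensions of $\NQ$ and their combination $\NQ^{ctr,\oo}$. The calculus $\NQ^{ctr}$ adds contraction $(ctr)$, which bottom-up duplicates a formula on either side of a component. The calculus $\NQ^{\oo}$ adds a reserved parameter $\oo$ that counts as available everywhere and is never an eigenvariable. It does not occur in the end sequents that we translate, and nested calculi without the superscript do not use it.

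\begin{definition}[Validity]
A \emph{countermodel} for a nested sequent consists of a model, an order-preserving map $f$ from components to worlds, and an assignment $g$ of objects to parameters, such that:
\begin{itemize}
\item[$\blacktriangleright$] $g(\oo)\in D_{f(\rho)}$, and $g(a)\in D_{f(w)}$ whenever $a$ occurs in $w$;
\item[$\blacktriangleright$] each $f(w)$ forces, under $g$, all antecedent formulae and no succedent formula of $w$.
\end{itemize}
A nested sequent without a countermodel is \emph{valid}. A \emph{sound variant} of $\NQ$ is a calculus that derives only valid sequents and is obtained from $\NQ$ by replacing $(\dagger)$ with an arbitrary condition.
\end{definition}

\begin{lemma}\label{lem:sound}
$\NQ^{ctr,\oo}$ derives only valid sequents. In particular, $\NQ$ and $\NQ^{\oo}$ are sound variants.
\end{lemma}

\begin{proof}
Initial sequents are valid. For the other rules, a countermodel for the conclusion yields one for some premise. In $(\forall_l)$ and $(\exists_r)$ at $w$, an available parameter has its value in $D_{f(w)}$ because domains grow. A new parameter can be given a value there because domains are non-empty. The remaining cases follow from the forcing clauses and monotonicity, with new components and eigenvariables sent to the witnesses that the clauses provide.
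\end{proof}

\section{Fundamentals for Comparing Derivations}\label{sec:fund}

\begin{definition}[The Translation $\LL$~\cite{Lyo21}]
The labelled sequent $\LL(\Sigma)$ contains $w\le v$ for each component $w$ and child $v$, and $a\in D_w$ for each parameter $a$ occurring in $w$. For each formula $A$ of $w$ it contains $w:A$ on the same side.
\end{definition}

The sequents $\LL(\Sigma)$ are the \emph{nestedlike} sequents of~\cite{Lyo21}.

In a nested $(\forall_l)$ or $(\exists_r)$ inference, a parameter other than $\oo$ that is absent from the conclusion will also be called an eigenvariable, and so will the name of a new component. A derivation is \emph{regular} if each eigenvariable belongs to exactly one inference and occurs only above it. This is achieved by renaming eigenvariables, topmost first.

For a labelled derivation of $\LL(\Sigma)$, regularity also requires every label to be a component of $\Sigma$ or an eigenvariable. Any other label can be replaced by $\rho$ throughout. The labels of a regular derivation then form its \emph{label tree}: start from the tree of $\Sigma$, and make the new label $v$ of each $(\imp_r)$ or $(\forall_r)$ inference a child of the principal label $w$. Every atom $w\le v$ in the derivation satisfies $w\preceq v$ in this tree. Likewise, the component names of a regular nested derivation form a tree.

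\begin{lemma}[Weakening]\label{lem:wk}
Let $\Sigma'$ arise from $\Sigma$ by adding formulae, subtrees or a new root. In each calculus of Fig.~\ref{fig:summary}, a nested derivation of $\Sigma$ yields one of $\Sigma'$ of the same length.
\end{lemma}

\begin{proof}
Rename the eigenvariables so that they do not occur in $\Sigma'$, and add the new material to every sequent. Available parameters remain available.
\end{proof}

An \emph{item} is an order atom, a domain atom, or a labelled formula together with a side. In a \emph{cumulative} labelled derivation, sequents are sets of items and no rule deletes its principal formula. The next lemma is a length-preserving form of the familiar admissibility of contraction in labelled calculi (cf.~\cite{DycNeg12}).

\begin{lemma}\label{lem:cum}
In each labelled calculus, a cumulative derivation of length $n$ can be effectively transformed into an ordinary derivation of the same sequent of length at most $n$.
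\end{lemma}

\begin{proof}
Call a finite set $H$ of items a \emph{history} for a labelled sequent $\Lambda$ if it contains the items of $\Lambda$, and every other item of $H$ is the principal formula of an instance of a consuming rule, one of whose premises adds only items of $H$. We prove the following by induction on $n$. Let $S$ have a cumulative derivation of length $n$, let $H$ be a history for $\Lambda$, and let $\theta$ be a substitution of labels and parameters with $\theta(S)\subseteq H$. Then $\Lambda$ has an ordinary derivation of length at most $n$. The lemma is the case where $\theta$ is the identity and $H=S$.

Consider the lowest inference. If it is $(ref)$, $(tra)$, $(nd)$ or $(cd)$ and the image of the added atom is already in $\Lambda$, skip it. This covers the case where $\theta$ identifies the two atoms required by $(tra)$.

Otherwise, suppose that the images of all items required by the inference are in $\Lambda$. Apply the same rule to $\Lambda$, with eigenvariables new to $H$, and redefine $\theta$ to send the old eigenvariables to the new ones. For each premise, $H$ together with the added items is a history, so the induction hypothesis applies.

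In the remaining case, the image of a required item lies in $H$ but not in $\Lambda$. Then the inference is consuming and this item is its principal formula. By the definition of a history, we can choose a premise $S'$ and redefine $\theta$ on the eigenvariables so that $\theta(S')\subseteq H$. Apply the induction hypothesis to $S'$.
\end{proof}

Last, we quote a combinatorial result. Let $T$ be a rooted tree and $Q$ a set of pairs $(z,w)$ with $z\preceq w$. A \emph{solution} for $(T,Q)$ is a list of pairs with two properties. Each listed pair $(z,w)$ is composed of pairs $(z,u)$ and $(u,w)$, each of which is an edge of $T$ or is listed earlier. Each $(z,w)\in Q$ with $z\neq w$ is an edge or is listed.

\begin{theorem}[Bonet and Buss~\cite{BonBus95}]\label{thm:BB}
The maximum, over all $(T,Q)$ with $|T|,|Q|\le n$, of the length of a shortest solution is $\Theta(n\,\alpha(n))$.
\end{theorem}

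See also~\cite{ChaRos91} for the lower bound when $T$ is a path.

\section{Translating into $\NI$, $\NC$, and $\NQ^{ctr,\oo}$}\label{sec:quad}

For these three calculi a labelled derivation can be followed step by step, with $(lift)$ doing the work of $(tra)$ as in~\cite{Lyo21,Pim18}.

\begin{theorem}\label{thm:quad}
Let $(\mathsf G,\mathsf N)$ be $(\GI,\NI)$, $(\GC,\NC)$ or $(\GQ,\NQ^{ctr,\oo})$, and let $\Sigma$ have depth $d$. A $\mathsf G$-derivation of $\LL(\Sigma)$ of length $n$ can be effectively translated into an $\mathsf N$-derivation of $\Sigma$ of length at most $n(n+d+2)$.
\end{theorem}

\begin{proof}
We go up through a regular derivation. To its current sequent $\Lambda$ we attach a nested sequent, a map $h$ from labels to components, and a substitution $g$ of parameters, such that:
\begin{itemize}
\item[(E1)] if $w\le v$ is in $\Lambda$, then $h(w)\preceq h(v)$;
\item[(E2)] each occurrence of $w:A$ in $\Lambda$ has its own occurrence of $g(A)$ on the same side of $h(w)$;
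\item[(E3)] for the third pair of calculi: if $a\in D_w$ is in $\Lambda$, then $g(a)$ is available at $h(w)$.
\end{itemize}
We start with $\Sigma$ and the identity maps.

The rules $(ref)$, $(tra)$, $(nd)$ and $(cd)$ need no nested inference. Neither does $(ihd)$: put $g(a)=\oo$ for the third pair, and choose $g(a)$ arbitrarily for the second.

For $(id)$, $(\imp_l)$ and $(\forall_l)$, lift the antecedent formula from $h(w)$ to $h(v)$ and apply the nested rule there. For every other rule, apply its nested counterpart at $h(w)$. The rules $(\forall_l)$ and $(\exists_r)$ use the parameter $g(a)$, and (E3) gives $(\dagger)$ where it is required. An eigenvariable $a$ is sent by $g$ to a new parameter. A new label $v$ is sent by $h$ to the new component, except that $h(v)=h(w)$ when $(\forall^c_r)$ is used. This preserves (E1) and (E2).

For the third pair, duplicate the principal formula by $(ctr)$ before each consuming inference. Then no formula ever disappears, so (E3) persists for old domain atoms. The atom added by $(\exists_l)$ or $(\forall_r)$ satisfies (E3) because $g(a)$ occurs in the added formula. The exception is a vacuous quantifier, for which we reset $g(a)$ to $\oo$.

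All nested sequents have depth at most $n+d$. So each labelled inference is replaced by at most $n+d+2$ nested ones.
\end{proof}

\begin{theorem}\label{thm:quadlow}
The formula $p_1\imp(p_2\imp\dots\imp(p_k\imp p_1\land\dots\land p_k)\cdots)$ has a $\GI$-derivation of length at most $4k$. In each nested calculus of Fig.~\ref{fig:summary}, its derivations have length at least $k(k-1)/2$.
\end{theorem}

\begin{proof}
In $\GI$, apply $(\imp_r)$ $k$ times, creating $w_1,\dots,w_k$. Add all atoms $w_i\le w_k$ with at most $k$ inferences, split the conjunction, and apply $(id)$ $k$ times.

In a nested derivation, fix $i$ and follow the branch that chooses at every $(\land_r)$ the conjunct containing $p_i$. The only atomic succedent formula on this branch is $p_i$, and it occurs only at depth $k$. Apart from $(lift)$, $p_i$ enters an antecedent only at depth $i$. So the branch contains at least $k-i$ lifts of $p_i$. Sum over $i$.
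\end{proof}

\section{Translating $\GQ$ into $\NQ$}\label{sec:Q}

In $\NQ$, condition (E3) can fail for two reasons. A consuming rule may remove the last occurrence of a parameter from a component. Also, the object supplied by $(ihd)$ cannot be named at a component until a quantifier is instantiated there. We first overcome both obstacles by reordering the derivation. We then show that the first one limits the range of the correspondence, and that each of them forces an exponential cost.

\subsection{An Effective Translation}

\begin{definition}[Separated]
A nested sequent is \emph{separated} if no parameter occurs in two components $w\prec u$.
\end{definition}

Every sequent with a single component is separated, and so is every sequent without parameters.

\begin{theorem}\label{thm:exp}
Let $\Sigma$ have depth $d$, and let $\Pi$ be a $\GQ$-derivation of $\LL(\Sigma)$ of length $n$. Then $\Pi$ can be effectively translated into an $\NQ^{ctr}$-derivation of $\Sigma$ of length at most $2^{n/2}\,n(n+d+2)$. If $\Sigma$ is separated, the same holds with $\NQ$ in place of $\NQ^{ctr}$.
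\end{theorem}

\begin{proof}
We regard the inferences of $\Pi$ as moves that may be played in a different order. We show that they can be played world by world along a path of the label tree, and that $(\dagger)$ then holds.

\emph{Step 1: Actions.} Make $\Pi$ regular, with label tree $T$. Then, going upward, replace the eigenvariable of each $(\exists_l)$ inference by a new parameter that depends only on its principal formula $w:\exists xA$, as rewritten so far. Different principal formulae receive different parameters. We still call these parameters eigenvariables. Their freshness conditions may now fail, but otherwise each step remains an instance of its rule.

An \emph{action} is an inference of $\Pi$ by $(ihd)$ or by a rule for $\land,\lor,\imp,\forall,\exists$. In the notation of Fig.~\ref{fig:lab}, its \emph{site} is $v$ for $(\imp_l)$ and $(\forall_l)$, and $w$ otherwise. For each premise, the set of added items other than order atoms is an \emph{outcome}. Actions by $(\imp_r)$ and $(\forall_r)$ are \emph{opening}, and the others are \emph{local}. The items in an outcome of a local action carry the label of its site, and those of an opening action carry its new label. By the renaming,
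\begin{center}
$(*)$\quad local consuming actions with the same principal item have the same outcomes.
\end{center}

Let $H$ be a set of items. An action with site $w$ is \emph{enabled} in $H$ if its principal formula, if any, is in $H$, and, in the case of $(\forall_l)$ or $(\exists_r)$ with parameter $a$, the set $H$ contains $a\in D_z$ for some $z\preceq w$. This depends only on the items of $H$ with labels $\preceq w$. An action is \emph{done} in $H$ if one of its outcomes is included in $H$. We define inductively when a pair $(H,w)$ is \emph{winning}:
\begin{itemize}
\item[(W1)] $H$ contains $w:\bot$ on the left, or it contains $z:P$ on the left and $w:P$ on the right for some $z\preceq w$; or
\item[(W2)] some local action with site $w$ is enabled and not done in $H$, and $(H\cup O,w)$ is winning for each of its outcomes $O$; or
\item[(W3)] $v$ is a child of $w$ in $\Sigma$ and $(H,v)$ is winning; or
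\item[(W4)] some opening action with site $w$, new label $v$ and outcome $O$ is enabled in $H$, and $(H\cup O,v)$ is winning.
\end{itemize}
Let $H_0$ consist of the items of $\LL(\Sigma)$ other than order atoms.

\emph{Step 2: $(H_0,\rho)$ is winning.} Suppose not. Starting from $(H_0,\rho)$, we process non-winning pairs $(H,w)$ as follows. While some local action with site $w$ is enabled and not done, add to $H$ an outcome of it that keeps the pair non-winning. Such an outcome exists by (W2). The loop stops because an action that is done stays done. Call the result $H_w$. Then process $(H_w,v)$ for each child $v$ of $w$ in $\Sigma$, and process $(H_w\cup O,v)$ for each opening action with site $w$ that is enabled in $H_w$, where $v$ is its new label and $O$ its outcome. These pairs are non-winning by (W3) and (W4).

Let $Z$ be the set of labels processed. It contains the components of $\Sigma$, it is closed under ancestors, and each member is processed once. Put $H^*=\bigcup_{w\in Z}H_w$. An item with label $z$ is in $H_0$ or is added on entering or processing $z$, and $H_z\subseteq H_w$ for $z\preceq w$. Hence, for $w\in Z$, the sets $H^*$ and $H_w$ have the same items with labels $\preceq w$.

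We walk up $\Pi$ and maintain three conditions: the labels created so far are in $Z$; the labelled formulae of the current sequent are in $H^*$; and for each of its atoms $a\in D_w$, the set $H^*$ contains $a\in D_z$ for some $z\preceq w$. These hold for the end sequent and are preserved by $(ref)$, $(tra)$ and $(nd)$. When we meet an action, its site $w$ is in $Z$ and it is enabled in $H^*$, hence in $H_w$. If it is local, it is done in $H_w$, and we move to a premise whose outcome is included in $H_w$. If it is opening, its new label is in $Z$ and its outcome is included in $H^*$.

The walk ends at an initial sequent. So some $(H_w,w)$ satisfies (W1), which is a contradiction.

\emph{Step 3: The nested derivation.} Only finitely many pairs are involved, so we can compute a tree of pairs witnessing that $(H_0,\rho)$ is winning. On each of its branches, each action is played at most once: a local action is done afterwards, and an opening action leaves its site for good.

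Going up this tree from $\Sigma$, we attach to each pair $(H,w)$ a nested sequent. Its components are the labels $\preceq w$ and the descendants of $w$ in $\Sigma$, and it satisfies:
\begin{itemize}
\item[(I1)] the proper descendants of $w$ have the same contents as in $\Sigma$;
\item[(I2)] each of its parameters occurs in $H$;
\item[(I3)] each labelled formula $z:A$ of $H$ with $z\preceq w$ occurs on its side of the component $z$, unless it was principal in a consuming action played earlier on the branch.
\end{itemize}

In case (W1) the required formulae are present by (I3). We close the branch by $(\bot_l)$, or by lifts and $(id)$.

In case (W2), an $(ihd)$ action needs no nested inference. For any other action the principal formula is present by (I3). Indeed, the principal formulae of $(\imp_l)$, $(\forall_l)$ and $(\exists_r)$ are never consumed, and in the other cases an earlier consumption would make the action done, by $(*)$. Lift the formula to $w$ if necessary, and apply the nested rule at $w$.

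In case (W3), discard the subtrees of $w$ other than that of $v$. By Lem.~\ref{lem:wk} it suffices to derive what remains.

In case (W4), discard all subtrees of $w$ and apply $(\imp_r)$ or $(\forall_r^n)$. The principal formula is present because earlier opening actions had sites $\prec w$.

These steps preserve (I1)--(I3). When the target is $\NQ^{ctr}$, we also apply $(ctr)$ to the principal formula before each consuming inference.

\emph{Step 4: Side conditions.} Every parameter in an outcome of an enabled action already occurs in $H$, except possibly its eigenvariable. So a parameter outside $H_0$ first enters $H$ through an action of which it is the eigenvariable. For the eigenvariable of a $(\forall_r)$ action there is only one such action. For that of an $(\exists_l)$ action, all such actions have the same outcome, and we play them only when they are not done. In both cases the eigenvariable is absent from $H$ when the action is played. By (I2) it is absent from the nested sequent.

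Now consider $(\forall_l)$ or $(\exists_r)$ at $w$ with parameter $a$. Then $H$ contains $a\in D_z$ for some $z\preceq w$. If $a$ occurs in no proper descendant of $w$, then it is available at $w$ or absent from the sequent, and $(\dagger)$ holds.

Suppose instead that $a$ occurs in a proper descendant of $w$. By (I1) it occurs there in $\Sigma$. Outcomes contain domain atoms only for eigenvariables, so the atom $a\in D_z$ belongs to $H_0$. Thus $a$ also occurs in the component $z$ of $\Sigma$. This is impossible if $\Sigma$ is separated. If the target is $\NQ^{ctr}$, then $z$ still has all its formulae from $\Sigma$, so $a$ is available.

\emph{Step 5: Length.} At most $n/2$ inferences of $\Pi$ have two premises, so the tree of pairs has at most $2^{n/2}$ branches. A branch has at most $n-1$ actions and one use of (W1). Each costs at most $n+d+2$ nested inferences, since $T$ has depth at most $n+d$.
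\end{proof}

\begin{corollary}\label{cor:complete}
Every $\GQ$-derivation of a sentence translates effectively into an $\NQ$-derivation of it. Hence $\NQ$ inherits completeness for $\mathsf{IntQ}$ from $\GQ$.
\end{corollary}

\subsection{The Range of the Translation}

Put $E:=\forall x(p(x)\lor q)$ and
\[
\Sigma_0:=\quad p(a)\lor E\ \far\ q,\ [\,\far p(a)].
\]
A labelled derivation splits the disjunction at the root and then instantiates $E$ with $a$. In $\NQ$, splitting the disjunction makes $a$ unavailable at the root.

\begin{theorem}\label{thm:counter}
$\LL(\Sigma_0)$ is derivable in $\GQ$, but $\Sigma_0$ is not derivable in $\NQ$ or in any other sound variant. Moreover, for every non-separated $\Sigma$ there is such a counterexample $\Sigma'$ with the same tree as $\Sigma$ and the same parameters in each component.
\end{theorem}

\begin{proof}
Let $a$ occur in components $w\prec u$ of $\Sigma$, with $w$ chosen so that $a$ occurs in no proper ancestor of $w$. Define $\Sigma'$ on the tree of $\Sigma$ as follows. Put $p(a)\lor E$ in the antecedent of $w$, put $q$ in the succedent of $w$, and put $p(a)$ in the succedent of $u$. Whenever $b$ occurs in the component $v$ of $\Sigma$ and $(v,b)\notin\{(w,a),(u,a)\}$, put $r(b)$ in the succedent of $v$. The sequent $\Sigma_0$ is a special case.

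To derive $\LL(\Sigma')$, add $w\le w$ and $w\le u$, and apply $(\lor_l)$. The left premise is initial. In the right one, use $a\in D_w$ to apply $(\forall_l)$ at $w$. A further $(\lor_l)$ gives two initial sequents.

Take a model with worlds $0\le1$ and domains $D_0=\{e_0\}$ and $D_1=\{e_0,e_1\}$. Let $p$ hold of $e_0$ only, at both worlds. Let $q$ hold at $1$ only, and let $r$ hold nowhere. Then $E$ is forced at $0$. Call the components $\preceq w$ \emph{lower} and all others \emph{upper}. Let $g$ send $a$ to $e_1$ and all other parameters to $e_0$.

Suppose that $\Sigma'$ has a derivation in a sound variant. We walk up it and maintain two conditions:
\begin{itemize}
\item[(a)] the lower components are as in $\Sigma'$, and $g$ is unchanged on their parameters and on $\oo$;
\item[(b)] at world $1$ and under $g$, the upper components have true antecedent formulae and false succedent formulae.
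\end{itemize}
No such sequent is initial. An inference at an upper component has a premise satisfying (a) and (b), by the classical truth conditions at $1$. Here $g$ is changed only on eigenvariables of $(\exists_l)$ and $(\forall^n_r)$, and in $(\forall_l)$ and $(\exists_r)$ the value of the parameter does not matter. A lift of $p(a)\lor E$ out of $w$ also preserves (a) and (b).

So the walk must reach the only remaining inference, which is $(\lor_l)$ at $w$. In its right premise, $a$ occurs in no lower component. Sending the lower components to $0$ and the upper ones to $1$ gives a countermodel for this premise. This contradicts soundness.
\end{proof}

\begin{remark}
Thm.~\ref{thm:counter} refutes part (i) of the correspondence theorem of~\cite{Lyo21} for $\NQ$. The argument given there assumes that $\NQ$ derives all valid nested sequents, and $\Sigma_0$ shows that it does not. Indeed, $\Sigma_0$ is derivable in $\NQ^{ctr}$ by Thm.~\ref{thm:exp}, and hence valid. It follows that contraction is not admissible in $\NQ$. Nor is cut: both $E\far q,r(a),[\,\far p(a)]$ and $E,r(a)\far q,[\,\far p(a)]$ are derivable, but $E\far q,[\,\far p(a)]$ has the countermodel above. The admissibility claims of~\cite[Sect.~8.2]{Lyo21} must be restricted accordingly.
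\end{remark}

Thm.~\ref{thm:counter} shows that separation is the weakest sufficient condition on the distribution of parameters. An exact criterion that also inspects the formulae cannot be decidable.

\begin{corollary}
Given $\Sigma$ and a $\GQ$-derivation of $\LL(\Sigma)$, it is undecidable whether $\Sigma$ is derivable in $\NQ$.
\end{corollary}

\begin{proof}
Let $B$ be the G\"odel--Gentzen negative translation of a sentence $B_0$ in which $p$ and $q$ do not occur. Let $\Sigma_B$ be $\Sigma_0$ with $B$ added to the inner succedent. The labelled derivation above also derives $\LL(\Sigma_B)$.

If $B_0$ is classically valid, then $B$ is a theorem of $\mathsf{IntQ}$, and $\Sigma_B$ is derivable by Cor.~\ref{cor:complete} and Lem.~\ref{lem:wk}. Otherwise $B$ is false in a classical structure, which may be taken to have two distinct elements $e_0,e_1$ since there is no equality. Using this structure as world $1$ in the preceding proof shows that $\Sigma_B$ is not derivable. The claim follows from the undecidability of classical validity.
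\end{proof}

\subsection{Two Exponential Lower Bounds}

Fix $k\ge1$. For $1\le i\le k$ put
\begin{align*}
E_i&:=\forall x(p_i(x)\lor q_i), & G_i&:=r_i\lor(s_i\lor E_i),\\
C_i(y)&:=r_i\lor(s_i\lor p_i(y)), & K(y)&:=C_1(y)\land\dots\land C_k(y).
\end{align*}
Let $t$ be a further propositional variable. The first hard sentence is
\[
A_k:=\forall y\Big(G_1\land\dots\land G_k\ \imp\ (q_1\lor\dots\lor q_k)\lor(t\imp K(y))\Big).
\]
The second is $B_k:=I_0$, where
\[
I_k:=t\imp\exists y\,(K(y)\land K(y)),\qquad I_{i-1}:=G_i\imp(q_i\lor I_i)\quad(1\le i\le k).
\]

\begin{lemma}\label{lem:short}
In $\GQ$, the sentences $A_k$ and $B_k$ have derivations of length $13k+3$ and $27k+1$, respectively.
\end{lemma}

\begin{proof}
Any sequent that contains
\begin{equation}\label{eq:gadget}
w\le w,\ w\le u,\ a\in D_w,\ w:G_i\ \sar\ w:q_i,\ u:C_i(a)
\end{equation}
has a derivation of length $10$. Apply $(\lor_r)$ twice and $(\lor_l)$ twice, and close the cases $r_i$ and $s_i$ by $(id)$. In the case $E_i$, apply $(\forall_l)$ at $w$ with $a$, then $(\lor_l)$, and then $(id)$ twice.

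For $A_k$, apply $(\forall_r)$ with eigenvariable $a$ and then $(\imp_r)$ with new label $w$. Add $a\in D_w$ by $(nd)$ and $w\le w$ by $(ref)$. Apply $(\land_l)$ $k-1$ times, $(\lor_r)$ $k$ times, and $(\imp_r)$ with new label $u$. Now $k-1$ applications of $(\land_r)$ leave $k$ sequents of the form~\eqref{eq:gadget}.

For $B_k$, apply $(\imp_r)$ $k+1$ times and $(\lor_r)$ $k$ times. This creates a chain $w_1\le\dots\le w_{k+1}$ with $w_i:G_i$ on the left and $w_i:q_i$ on the right for $i\le k$. Add $a\in D_{w_1}$ by $(ihd)$, and propagate it by $k$ applications of $(nd)$. Add $w_i\le w_i$ and $w_i\le w_{k+1}$ for all $i\le k$, with $2k-1$ inferences. Apply $(\exists_r)$ with $a$. Then $2k-1$ applications of $(\land_r)$ leave $2k$ sequents of the form~\eqref{eq:gadget}.
\end{proof}

These derivations first learn an index $i$ in a late world and then return to an earlier world to split $G_i$ alone. The next two theorems show that nested derivations cannot do this.

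\begin{theorem}\label{thm:lowA}
In every sound variant of $\NQ$, each derivation of $\far A_k$ contains at least $2^k$ distinct sequents.
\end{theorem}

\begin{proof}
The two lowest inferences must be $(\forall^n_r)$ and $(\imp_r)$. They lead to a chain of three components. The first two are empty, and the last one, $w$, is
\[
G_1\land\dots\land G_k\ \far\ (q_1\lor\dots\lor q_k)\lor(t\imp K(a)).
\]
Choose $\varepsilon_i\in\{r_i,s_i\}$ for each $i$. Walk upward, taking at each $(\lor_l)$ the disjunct that contains the chosen atom, until $(\imp_r)$ is applied to $t\imp K(a)$.

Until then, $w$ has no children and its ancestors are empty. Its antecedent consists of conjunctions of the $G_i$ and of formulae $G_i$, $s_i\lor E_i$ and $\varepsilon_i$. Its only atomic succedent formulae are among the $q_i$. So the only other applicable rules are $(\land_l)$, $(\lor_l)$ and $(\lor_r)$, and no sequent is initial. The walk therefore reaches this $(\imp_r)$ inference. Call its premise $\Sigma_\varepsilon$. In $\Sigma_\varepsilon$ the parameter $a$ occurs only in the new component $t\far K(a)$.

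We claim that every $\varepsilon_i$ is a member of the antecedent of $w$ in $\Sigma_\varepsilon$. Suppose that $\varepsilon_i$ is not. Take the worlds and domains from the proof of Thm.~\ref{thm:counter}. Let every $p_j$ hold of $e_0$ only, and let $t$ and every $q_j$ hold at $1$ only. Let $r_j$ and $s_j$ hold everywhere for $j\ne i$, and nowhere for $j=i$. Send $a$ to $e_1$, the new component to $1$, and the other components to $0$.

All $E_j$ are forced at $0$, and hence so is the whole antecedent of $w$. The succedent of $w$ consists of disjunctions of the $q_j$, which fail at $0$. At $1$, the atom $t$ holds and $C_i(a)$ fails. This is a countermodel for $\Sigma_\varepsilon$, contradicting soundness.

Thus the atomic members of the antecedent of $w$ in $\Sigma_\varepsilon$ are exactly $\varepsilon_1,\dots,\varepsilon_k$. So the $2^k$ sequents $\Sigma_\varepsilon$ are distinct.
\end{proof}

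Contraction defeats this argument, since a spare copy of $t\imp K(a)$ keeps $a$ available. The sentence $B_k$ exploits the second obstacle. Any parameter is introduced at some depth, and an adversary can always point to an index $i$ for which that depth is too great.

\begin{theorem}\label{thm:lowB}
Each $\NQ^{ctr}$-derivation of $\far B_k$ has at least $2^k$ leaves.
\end{theorem}

\begin{proof}
A \emph{state} for a nested sequent consists of:
\begin{itemize}
\item[$\blacktriangleright$] a set $U\subseteq\{1,\dots,k\}$ of unused indices, and a value $\sigma(i)\in\{\mathsf r,\mathsf s,\mathsf E\}$ for each index $i\notin U$;
\item[$\blacktriangleright$] a level $\lambda(b)\in\{1,\dots,k+1\}$ for each parameter $b$ of the sequent;
\item[$\blacktriangleright$] an index $\pi(b)$ for some of these parameters.
\end{itemize}
We require:
\begin{itemize}
\item[(S1)] each member of $U$ is smaller than every level and than every $j$ with $\sigma(j)=\mathsf E$;
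\item[(S2)] if $\pi(b)$ is defined, then $\sigma(\pi(b))=\mathsf E$ and $\pi(b)<\lambda(b)$.
\end{itemize}
The sequent \emph{fits} the state if its depth is at most $k+1$ and each component, of depth $d$ say, satisfies the following.
\begin{itemize}
\item[(F1)] Its parameters have level at most $d$.
\item[(F2)] Each antecedent formula is $t$ or is, for some $i\le d$, one of
\[
\begin{array}{lll}
G_i; & r_i\text{ with }\sigma(i)=\mathsf r; & s_i\lor E_i\text{ with }\sigma(i)\in\{\mathsf s,\mathsf E\};\\
p_i(b)\lor q_i;\quad & s_i\text{ with }\sigma(i)=\mathsf s;\quad & E_i\text{ with }\sigma(i)=\mathsf E;\\
q_i\text{ with }i<d;\quad & p_i(b)\text{ with }\lambda(b)\le i.\quad
\end{array}
\]
\item[(F3)] If $d\le k$, each succedent formula is $I_d$ or, for $d\ge1$, one of $q_d\lor I_d$ and $q_d$. If $d=k+1$, each succedent formula is $\exists y(K(y)\land K(y))$, or some $K(b)\land K(b)$, or a subformula of some $K(b)$, with $\pi(b)$ defined, that contains or is contained in $C_{\pi(b)}(b)$.
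\end{itemize}

A fitting sequent is not initial. An atomic succedent formula at depth $d\le k$ is $q_d$, which (F2) excludes from antecedents at that depth. At depth $k+1$ it is $r_i$, $s_i$ or $p_i(b)$ with $i=\pi(b)$, and these are excluded by (S2) and (F2).

We show by induction that a derivation of a fitting sequent has at least $2^{|U|}$ leaves. This proves the theorem, since $\far B_k$ fits the state with $U=\{1,\dots,k\}$. We may assume $U\ne\emptyset$. When passing to a premise, we forget $\lambda$ and $\pi$ on parameters that no longer occur.

In two cases the lowest inference has two premises, each fitting a state with $|U|-1$ unused indices.
\begin{itemize}
\item[$\blacktriangleright$] $(\lor_l)$ on $G_i$ with $i\in U$. Remove $i$ from $U$. Set $\sigma(i)=\mathsf r$ for the left premise and $\sigma(i)=\mathsf s$ for the right one.
\item[$\blacktriangleright$] $(\land_r)$ on $K(b)\land K(b)$ with $\pi(b)$ undefined. Remove $i:=\max U$ from $U$, and set $\sigma(i)=\mathsf E$ and $\pi(b)=i$ for both premises. Then (S1) persists by the choice of $i$, and (S2) holds because $i<\lambda(b)$ by (S1).
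\end{itemize}
In all other cases some premise fits a state with the same $U$.
\begin{itemize}
\item[$\blacktriangleright$] For $(ctr)$, $(\lor_r)$ and $(\imp_r)$ this is immediate. For $(lift)$, note that (F1) and (F2) persist when $d$ increases.
\item[$\blacktriangleright$] For $(\lor_l)$ on $G_i$ with $i\notin U$, or on $s_i\lor E_i$, choose the premise according to $\sigma(i)$. For the remaining instances of $(\land_r)$, choose a conjunct containing $C_{\pi(b)}(b)$.
\item[$\blacktriangleright$] For $(\lor_l)$ on $p_i(b)\lor q_i$ at depth $d$, choose $q_i$ if $i<d$. Otherwise $i=d$, so $\lambda(b)\le i$ by (F1), and we choose $p_i(b)$.
\item[$\blacktriangleright$] Consider $(\forall_l)$ on $E_i$, or $(\exists_r)$, at depth $d$ with parameter $b$. If $b$ is available, then $\lambda(b)\le d$ by (F1), and the premise fits. Otherwise $b$ is new, by $(\dagger)$. Set $\lambda(b)=d$ and leave $\pi(b)$ undefined. This respects (S1), because either $d\ge i$ with $\sigma(i)=\mathsf E$, or $d=k+1$.
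\end{itemize}
No other rule applies to a fitting sequent, so the induction is complete.
\end{proof}

The derivations of Lem.~\ref{lem:short} have polynomially many symbols. So the lower bounds also exclude a polynomial simulation when derivations are measured by their number of symbols.

\section{Reverse Translations and the Main Theorem}\label{sec:rev}

\subsection{Reverse Translations}

We translate nested derivations directly, without introducing cuts. Most of the cost lies in moving domain atoms to the labels at which they are needed.

\begin{theorem}\label{thm:rev}
Let $\Sigma$ have $m$ components and predicates of arity at most $\kappa$, where $\kappa\ge1$. A nested derivation of $\Sigma$ of length $n$ can be effectively translated into a derivation of $\LL(\Sigma)$ of length
\begin{itemize}
\item[(a)] $O(n)$, from $\NI$ to $\GI$;
\item[(b)] $O(\kappa n+m)$, from $\NC$ to $\GC$;
\item[(c)] $O\big((\kappa n+m)\,\alpha(\kappa n+m)\big)$, from $\NQ^{ctr,\oo}$, and hence from its subsystems, to $\GQ$.
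\end{itemize}
\end{theorem}

\begin{proof}
Make the nested derivation regular, and let $T$ be the tree of its component names. By Lem.~\ref{lem:cum} it suffices to build a cumulative derivation. We do so bottom-up. In case (c) we begin by adding $\oo\in D_\rho$ with $(ihd)$.

Write $v\trianglelefteq w$ if $v=w$ or the current labelled sequent $\Lambda$ contains $v\le w$. If $v\trianglelefteq w\trianglelefteq u$, the atom $v\le u$ can be added with at most one inference. We maintain the following relation between $\Lambda$ and the current nested sequent.
\begin{itemize}
\item[(R1)] If $w'$ is a child of $w$, then $w\le w'$ is in $\Lambda$.
\item[(R2)] Each antecedent formula $A$ of $w$ has a representative $v:A$ on the left of $\Lambda$ with $v\trianglelefteq w$.
\item[(R3)] Each succedent formula $A$ of $w$ has a representative $u:A$ on the right of $\Lambda$ with $w\trianglelefteq u$. In cases (a) and (c), $u=w$.
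\end{itemize}
For now we allow \emph{requests}, which add a domain atom without justification. Consider a nested inference at $w$. Let $v$ or $u$ be the label of the representative of its principal formula on the left or on the right.
\begin{itemize}
\item[$\blacktriangleright$] For $(ctr)$, do nothing. For $(lift)$ to a child $w'$, add $v\le w'$.
\item[$\blacktriangleright$] For $(\bot_l)$, $(\exists_l)$ and the rules for $\land$ and $\lor$, apply the same rule to the representative.
\item[$\blacktriangleright$] For $(\imp_l)$, add $v\le w$ and apply $(\imp_l)$ with this atom.
\item[$\blacktriangleright$] For $(\forall_l)$, add $v\le w$ and $a\in D_w$ and apply $(\forall_l)$. For $(\exists_r)$, add $a\in D_u$ and apply $(\exists_r)$. The domain atom comes from $(ihd)$ if $a$ is an eigenvariable of the inference, and from a request otherwise.
\item[$\blacktriangleright$] For $(\imp_r)$ or $(\forall^n_r)$ creating $w'$, apply $(\imp_r)$ or $(\forall_r)$ with new label $w'$, and add $w\le w'$.
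\item[$\blacktriangleright$] For $(\forall^c_r)$, apply $(\forall_r)$ with a new label $u'$ outside $T$, and add $w\le u'$.
\item[$\blacktriangleright$] For $(id)$, add $v\le u$, request $a\in D_v$ for each parameter $a$ of the atomic formula, and apply $(id)$.
\end{itemize}
These steps preserve (R1)--(R3), and regularity ensures the eigenvariable conditions. They use $O(n)$ inferences and at most $\kappa n$ requests. In case (a) there are no requests, and we are finished.

In case (b), add $\rho\le z$ for every label $z$. This takes at most $m$ inferences at the bottom and one for each new label. Every parameter of $\Lambda$ has some atom $a\in D_z$. So a request is met by $(cd)$, which gives $a\in D_\rho$, followed by $(nd)$.

In case (c), all labels lie in $T$ and all order atoms agree with $\preceq$. We also have:
\begin{itemize}
\item[(R4)] If $a$ occurs in a formula $v:A$ of $\Lambda$, then $\Lambda$ contains $a\in D_z$ for some $z\preceq v$.
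\end{itemize}
This holds for $\LL(\Sigma)$. It is preserved because an added formula has a label $\succeq$ that of the principal formula, and an instantiating parameter has a domain atom at that label.

It follows that at each request for $a\in D_w$, the sequent contains $a\in D_z$ for some $z\preceq w$. For $(id)$ this is (R4). For $(\forall_l)$ and $(\exists_r)$, either $a=\oo$, or $a$ occurs in a formula of a component $\preceq w$, and (R4) applies to its representative. If $z=w$, nothing is needed. Otherwise one $(nd)$ meets the request, provided $z\le w$ is present.

Let $Q$ be the set of these pairs $(z,w)$. Then $|Q|\le\kappa n$ and $|T|\le m+n$. Take a shortest solution for $(T,Q)$. For each listed pair $(z,w)$, insert one $(tra)$ inference that adds $z\le w$. Put it directly above the inference that creates $w$, or at the bottom if $w$ belongs to $\Sigma$, and keep the order of the list at each place. Suppose that $(z,w)$ is composed of $(z,u)$ and $(u,w)$. Since $u\prec w$, the label $u$ belongs to $\Sigma$ or is created below $w$, so both atoms are present at that point. Each label is created only once in the whole derivation, so the number of insertions is the length of the solution. Thm.~\ref{thm:BB} gives the bound.
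\end{proof}

\begin{theorem}\label{thm:revlow}
There are sentences with one unary predicate that have $\NQ$-derivations of length $O(n)$, and whose $\GQ$-derivations all have length $\Omega(n\,\alpha(n))$.
\end{theorem}

\begin{proof}
Take $(T,Q)$ attaining the maximum in Thm.~\ref{thm:BB}, and add all pairs $(w,w)$ to $Q$. By recursion from the leaves of $T$, define
\[
J_w:=\forall x_w\Big(\bigwedge_{(z,w)\in Q}\big(p(x_z)\imp\exists y\,p(y)\big)\ \land\bigwedge_{u\text{ child of }w}J_u\Big),
\]
omitting the second part at leaves. Let $\rho$ be the root of $T$. Then $J_\rho$ is a sentence. In $\NQ$, decompose it by $(\forall_r^n)$ and $(\land_r)$, and derive each implication by $(\imp_r)$, $(\exists_r)$ and $(id)$. The parameter used in $(\exists_r)$ is available, since it occurs in the same component. The length is $O(n)$.

Let $\Pi$ be a regular $\GQ$-derivation of $J_\rho$. Until $(\imp_r)$ is applied on a branch, each sequent has exactly one labelled formula and is not initial. Hence $\Pi$ has exactly one $(\forall_r)$ inference for each node $w$, with parameter $a_w$ say, and exactly one $(\imp_r)$ inference for each $(z,w)\in Q$. Let $h$ send the new labels of these inferences to $w$, and the label of the end sequent to $\rho$. Associate the pair $(h(u),h(v))$ with the atom $u\le v$, and the pair $(z,h(v))$ with the atom $a_z\in D_v$.

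The pairs of atoms added by $(\forall_r)$, $(\imp_r)$ and $(ref)$ are loops or edges of $T$. By regularity, $(ihd)$ adds no atom for any $a_z$. Each $(tra)$ inference, and each $(nd)$ inference for some $a_z$, adds an atom whose pair is composed of the pairs of two atoms already present.

Let $v$ be the new label of the $(\imp_r)$ inference for $(z,w)$. Above this inference, the only antecedent formula is $v:p(a_z)$. So the branch ends in an instance of $(id)$ containing $a_z\in D_v$, whose pair is $(z,w)$.

Now list the pairs produced by these $(tra)$ and $(nd)$ inferences, lower inferences first. Omit any composition with a loop, since it yields nothing new. The result is a solution for $(T,Q)$ that is no longer than $\Pi$.
\end{proof}

\subsection{The Optimal Correspondence}

\begin{definition}[Cost]
The \emph{cost} of translating a calculus $\mathsf S$ into a calculus $\mathsf S'$ is the function that sends $n$ to the least $N$ such that every sentence with an $\mathsf S$-derivation of length at most $n$ has an $\mathsf S'$-derivation of length at most $N$.
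\end{definition}

\begin{theorem}\label{thm:main}
Let $\mathsf G$ and $\mathsf N$ be the calculi in a row of Fig.~\ref{fig:summary}.
\begin{itemize}
\item[(i)] $\mathsf G$-derivations of $\LL(\Sigma)$ translate effectively into $\mathsf N$-derivations of $\Sigma$ for all $\Sigma$ in the stated range. In the rows marked ``separated'', derivability fails to transfer for every other distribution of parameters.
\item[(ii)] $\mathsf N$-derivations of $\Sigma$ translate effectively into $\mathsf G$-derivations of $\LL(\Sigma)$ for all $\Sigma$.
\item[(iii)] The costs are those of Fig.~\ref{fig:summary}. In the last column, first-order predicates have arity at most $\kappa$, for any fixed $\kappa\ge1$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) follows from Thm.~\ref{thm:quad}, \ref{thm:exp} and~\ref{thm:counter}, and part (ii) from Thm.~\ref{thm:rev}. The same theorems give the upper bounds in (iii), with $d=0$ and $m=1$.

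The quadratic lower bounds are Thm.~\ref{thm:quadlow}. The exponential ones follow from Lem.~\ref{lem:short}, together with Lem.~\ref{lem:sound} and Thm.~\ref{thm:lowA} for $\NQ$ and $\NQ^{\oo}$, and with Thm.~\ref{thm:lowB} for $\NQ^{ctr}$. The bound $\Omega(n\,\alpha(n))$ is Thm.~\ref{thm:revlow}. Last, the formula $p\imp(\dots\imp(p\imp p)\cdots)$ with $n$ implications has a nested derivation of length $n+1$, and each labelled derivation of it needs $n$ applications of $(\imp_r)$.
\end{proof}

\begin{remark}\label{rem:arity}
Without a bound on arity, the first-order entries of the last column become $\Theta(n^2)$. For the upper bound, a derivation of a sentence of length $n$ has at most $n+1$ parameters and $n+1$ component names. So the proof of Thm.~\ref{thm:rev} makes $O(n^2)$ requests, and the whole transitive closure of $T$ has $O(n^2)$ pairs. For the lower bound, take the universal closure of the conjunction of $n$ copies of $p(x_1,\dots,x_n)\imp p(x_1,\dots,x_n)$. It has nested derivations of length $4n-1$. In a labelled derivation, each of the $n$ branches must add $n$ domain atoms for the label created by its own $(\imp_r)$ inference.
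\end{remark}

\section{Conclusion}\label{sec:concl}

We have made the correspondence between labelled and nested intuitionistic calculi effective in every direction, corrected its range, and determined the optimal order of growth of each translation. For propositional logic and for constant domains, the two formalisms differ at most quadratically. For non-constant domains, the domain atoms give the labelled calculus an exponential advantage over $\NQ$. They remember objects that no formula at a world mentions any longer, and they name an object of a world before any quantifier there asks for one. Contraction replaces the first function and a constant replaces the second. Either addition alone leaves the gap exponential, and the two together make it quadratic.

Two questions remain. We have not determined the base of the exponential: for $\NQ$ the cost lies between $2^{n/13}$ and $2^{n/2}$, up to polynomial factors. Also, our derivations are trees, as in~\cite{Lyo21}. Thm.~\ref{thm:lowA} counts distinct sequents and so applies to dag-like derivations too, but Thm.~\ref{thm:lowB} counts leaves, and we do not know the cost for dag-like derivations with contraction.

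\end{document}
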